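\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{textcomp}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\MK}{\mathscr{M}^K_{\textup{\textnumero 2.15}}}
\newcommand{\MKs}{\overline{M}^K_{\textup{\textnumero 2.15}}}
\newcommand{\MG}{\overline{M}^{\mathrm{GIT}}}
\newcommand{\PEss}{\mathbb{P}\mathcal{E}^{\mathrm{ss}}}
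\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[K-moduli of the family 2.15 without K3 surfaces]{K-moduli of blow-ups of $\bP^3$ along genus four curves, without K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
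Liu and Zhao proved that the K-moduli space of the Fano threefolds in the family \textnumero 2.15 is a GIT quotient of the space of $(2,3)$-complete intersection curves in $\bP^3$. We give a short proof of their theorem. The key point is that the Fujita--Liu bound on local volumes, which holds on a K-semistable limit of blow-ups of $\bP^3$, also holds on the corresponding limit of $\bP^3$. This forces the latter to be $\bP^3$. Two counts of polynomials then identify the center of the blow-up and the GIT polarization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-semistable Fano varieties of fixed dimension and volume form an Artin stack with a projective good moduli space, the \emph{K-moduli space}; see \cite{Xu25}. The construction does not say which singular varieties occur as limits of a given family of Fano manifolds. One way to find out is the \emph{moduli continuity method} of \cite{MM93,OSS16,SS17,LX19}. One shows that every K-semistable limit is given by equations of the same shape as the smooth members, and then uses properness to match the K-moduli space with a GIT quotient. The first step usually carries most of the difficulty.

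In this paper, we revisit the Mori--Mukai family \textnumero 2.15, whose members are the blow-ups of $\bP^3$ along smooth $(2,3)$-complete intersection curves. Its K-moduli space was determined by Liu and Zhao \cite{LZ25} in terms of the variation of GIT quotients $\MG(t)$ of Casalaina-Martin, Jensen and Laza \cite{CMJL14}, recalled in Section \ref{sec:vgit}. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LZ25}}]\label{main}
Write $\MK$ and $\MKs$ for the K-moduli stack and the K-moduli space of the family \textup{\textnumero 2.15}.
\begin{enumerate}
\item Each $\bC$-point of $\MK$ has the form $\Bl_C\bP^3$, where $C$ is a $(2,3)$-complete intersection curve.
\item The stack $\MK$ is smooth and is a connected component of $\sM^K_{3,22}$. The space $\MKs$ is a normal projective variety.
\item The assignment $C\mapsto \Bl_C\bP^3$ identifies $\MG(\frac{22}{51})=\MG(\frac25,\frac12)$ with $\MKs$. Hence there is a diagram
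\[
\xymatrix@R=1.6em@C=.8em{
\MKs \ar[dr]_{\iota}\ar@{-->}[rr] & & \MG(\frac29,\frac25)\ar[dl]^{\psi}\ar[dr]^{\rho} & \\
& \MG(\frac25) & & \MG(0,\frac29)
}
\]
with $\MG(0,\frac29)\simeq|\cO_{\bP^1\times\bP^1}(3,3)|\sslash\Aut(\bP^1\times\bP^1)$. Here $\rho$ contracts the transform of the Gieseker--Petri divisor to the point given by the triple conic. The morphisms $\iota$ and $\psi$ form a flip: $\iota$ contracts the locus of nodal curves with hyperelliptic normalization, and $\psi$ contracts the locus of non-reduced curves.
\end{enumerate}
\end{theorem}

As in \cite{LZ25}, the identification holds for the stacks.

\begin{theorem}[{\cite[Section 5]{LZ25}}]\label{main2}
Put $t_0=\frac{22}{51}$. Blowing up gives an isomorphism $\sM^{\mathrm{GIT}}(t_0)\simeq\MK$. A $(2,3)$-complete intersection curve $C$ is GIT-(semi/poly)stable at the slope $t_0$ exactly when $\Bl_C\bP^3$ is a K-(semi/poly)stable $\bQ$-Fano variety.
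\end{theorem}

The two other theorems in the introduction of \cite{LZ25} list the K-(semi/poly)stable members and identify $\MKs$ with the Hassett--Keel model $\overline{M}_4(\frac12,\frac{23}{44})$. They are translations of Theorem \ref{main2} by means of the GIT results of \cite{Fed12,CMJL14}, so we do not repeat them.

The central step of our proof does not depend on what is blown up. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

\begin{theorem}\label{P3}
Let $\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano threefolds over a smooth pointed curve $0\in T$, and let $\sX^\circ$ be its restriction to $T^\circ=T\setminus\{0\}$. Assume that $X=\sX_0$ is K-semistable and that $(-K_X)^3>\frac{512}{27}$. Let $\sX^\circ\to\bP^3\times T^\circ$ be a birational morphism over $T^\circ$. After shrinking $T$ and composing with a $T^\circ$-automorphism of $\bP^3\times T^\circ$, this morphism extends to a birational contraction $\sX\dashrightarrow\bP^3\times T$.
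\end{theorem}

Since $\frac{512}{27}<19$, this applies to every family of Fano blow-ups of $\bP^3$ of volume at least $20$.

Let us compare with earlier work. The proof in \cite{LZ25} first shows that the limit $X$ is Gorenstein and contains an anticanonical K3 surface. It uses moduli of lattice-polarized K3 surfaces to prove that a limiting divisor is nef on a small modification of $X$, recognizes the ample model as a cubic threefold, and returns to $\bP^3$ by a Sarkisov link. The comparison with GIT then requires the class of the CM line bundle and the wall-crossings of \cite{CMJL14}. K3 surfaces are also central to the later papers \cite{Zha24,KLPZ26,CKSZ26} on other families. The closest of these to ours is the work of Cheltsov, Kaloghiros, \'Smiech and Zhao \cite{CKSZ26} on the family \textnumero 3.11. They replace the direct use of moduli of K3 surfaces by Hodge index inequalities, and point out that this shortens the nefness argument of \cite{LZ25} as well. They obtain a contraction to $\bP^3\times T$, classify the limits of the center in the Hilbert scheme, and exclude the unwanted ones case by case. The K-stability of the smooth members of \textnumero 2.15 has a separate proof by the Abban--Zhuang method \cite{GGV24}.

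Like \cite{CKSZ26}, we find $\bP^3$ first and the curve second. However, we never need the limiting divisor to be nef or $\bQ$-Cartier on $X$, and we prove nothing in advance about the singularities of $X$. No K3 surface, cubic threefold or classification of limit curves appears. We compute no CM line bundle, and the wall-crossings serve only to describe the diagram in Theorem \ref{main}(3). The substantial results that we quote are all used in \cite{LZ25} too: the general theory of K-stability and K-moduli, the minimal model program, the facts on local volumes in Theorem \ref{local}, and the existence of one K-stable member. No result of \cite{LZ25} is used.

\subsection*{Sketch of Proof}

The $\beta$-invariants of a Fano variety $X$ can be computed on any birational model $Y$ on which the pluri-anticanonical forms of $X$ remain regular (Lemma \ref{transfer}). We apply the inequality $\beta\geq0$ to three kinds of valuations.

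First, let $Y$ be the central fiber of the ample model of the hyperplane class on $\sX$. It is a klt degeneration of $\bP^3$, which we do not know to be K-semistable. Nevertheless, the argument of Fujita and Liu \cite{Fuj18,Liu18}, applied to valuations centered at points of $Y$, shows that all local volumes of $Y$ exceed $8$. An index one cover, as in \cite{SS17,LX19}, then shows that the hyperplane class is Cartier on $Y$. Thus $Y\simeq\bP^3$.

Second, the equations of the curves specialize to a quadric $q$ and a cubic $g$ on $Y$. If they had a common linear factor, the corresponding plane would have $\beta\leq-\frac1{88}$. So they are coprime, and $X$ is the blow-up of the curve that they define.

Third, a one-parameter subgroup of $\SL(4)$ gives a monomial valuation on $\bP^3$. An explicit basis of the anticanonical ring bounds its $\beta$-invariant by $\frac{51}{88}$ times the Hilbert--Mumford index at the slope $\frac{22}{51}$. Hence K-semistability implies GIT-semistability. A short deformation argument and the usual appeal to properness finish the proof.

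\section{Preliminaries}

The ground field is $\bC$, and we follow \cite{KM98} for singularities of pairs. We put $G=\PGL(4)$ and $P=\bigoplus_k P_k=\bC[x_0,\dots,x_3]$, and we identify $H^0(\bP^3,-mK_{\bP^3})$ with $P_{4m}$. In statements about pluri-anticanonical forms, $m$ is sufficiently large and divisible.

\subsection{Geometry of the blow-ups}\label{sec:geom}

A \emph{$(2,3)$-complete intersection curve} is a subscheme $C\subseteq\bP^3$ with ideal $I_C=(q,g)$, where $q\in P_2$ and $g\in P_3$ are coprime. It may be reducible or non-reduced. Let $\sigma\colon X_C=\Bl_C\bP^3\to\bP^3$ be the blow-up.

We use the standard description of $X_C$ as a hypersurface, which also appears in \cite{LZ25}. As $q,g$ is a regular sequence, the Rees algebra of $I_C$ is $P[y_2,y_3]/(y_3q-y_2g)$, with $y_2\mapsto q$ and $y_3\mapsto g$. Thus
\[
X_C=\{y_3q=y_2g\}\subseteq\bB,
\]
where $\bB\to\bP^3$ is a $\bP^1$-bundle with fiber coordinates $y_2,y_3$. The map $[y_2x_0:\dots:y_2x_3:y_3]$ presents $\bB$ as the blow-up of $\bP^4$ at a point. Let $H$ and $L$ be the pull-backs of the hyperplane classes of $\bP^3$ and $\bP^4$. Then $x_i$, $y_2$, $y_3$ have classes $H$, $L-H$, $L$, and $X_C$ is a member of the ample system $|2H+L|$. Hence $X_C$ is an integral Gorenstein threefold, and $-K_{X_C}=H+L$ is ample. On $X_C$ we have
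\[
H^3=1,\qquad H^2L=HL^2=L^3=3,\qquad (-K_{X_C})^3=22.
\]
The sections of $m(H+L)$ on $\bB$ form the space $\bigoplus_{i=0}^m y_2^iy_3^{m-i}P_{m+i}$, which surjects onto the sections on $X_C$ by Serre vanishing. Restricting to $\bP^3\setminus C$, we get
\begin{equation}\label{eq:ring}
H^0(X_C,-mK_{X_C})=(I_C^m)_{4m}\subseteq P_{4m},\qquad X_C\simeq\Proj\bigoplus_m (I_C^m)_{4m}.
\end{equation}

\begin{lemma}\label{basis}
For each $k\geq0$, let $B_k\subseteq P_k$ be a set of $(k+1)^2$ forms giving a basis of $(P/(q))_k$. Then the forms
\[
q^ig^{m-i}b\quad(0\leq i\leq m,\ b\in B_{m+i}),\qquad q^ib\quad(m<i\leq 2m,\ b\in B_{4m-2i})
\]
are a basis of $(I_C^m)_{4m}$. In particular, the dimension of this space does not depend on $C$.
\end{lemma}

\begin{proof}
We have $(I_C^m)_{4m}=\sum_{i=0}^m q^ig^{m-i}P_{m+i}$ and $P_k=\langle B_k\rangle\oplus qP_{k-2}$. For $i<m$, we also have $q^{i+1}g^{m-i}P_{m+i-2}\subseteq q^{i+1}g^{m-i-1}P_{m+i+1}$. So repeated division by $q$ shows that the listed forms span. Given a nontrivial linear relation, take the least $i$ that occurs, divide by $q^i$ and reduce modulo $q$. Since $g$ is not a zero divisor modulo $q$, this contradicts the choice of the $B_k$.
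\end{proof}

\subsection{K-stability and local volumes}

A \emph{$\bQ$-Fano variety} is a klt projective variety $X$ with $-K_X$ ample. Write $R_m=H^0(X,-mK_X)$, $N_m=\dim R_m$ and $R=\bigoplus_m R_m$. A \emph{divisorial valuation} is $v=c\cdot\ord_F$, where $c>0$ and $F$ is a prime divisor over $X$. Its log discrepancy is $A_X(v)=c\cdot A_X(F)$. We set
\begin{equation}\label{eq:S}
S_X(v)=\lim_{m\to\infty}\frac1{mN_m}\max_{\{s_i\}}\sum_{i=1}^{N_m}v(\dv_X s_i),\qquad \beta_X(v)=A_X(v)-S_X(v),
\end{equation}
where $\{s_i\}$ runs over the bases of $R_m$. The limit exists and equals the usual integral of volumes by \cite[Section 3]{BJ20}.

\begin{theorem}\label{valuative}
Let $X$ be a $\bQ$-Fano variety and let $v$ be a divisorial valuation.
\begin{enumerate}
\item \textup{(\cite{Fuj19,Li17})} If $X$ is K-semistable, then $\beta_X(v)\geq0$.
\item \textup{(\cite[Theorem 4.1]{BX19})} If $X$ is K-semistable and $\beta_X(v)=0$, then $\gr_vR$ is finitely generated, and $\Proj\gr_vR$ is the central fiber of a special test configuration with Futaki invariant zero. If moreover $X$ is K-polystable, then $\Proj\gr_vR\simeq X$.
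\end{enumerate}
\end{theorem}

Let $p$ be a closed point of a klt threefold $Y$. For a divisorial valuation $v$ centered at $p$, put $\mathfrak a_x(v)=\{f\in\cO_{Y,p}:v(f)\geq x\}$. The \emph{volume} of $v$ and the \emph{local volume} of $p\in Y$ are
\[
\vol(v)=\lim_{x\to\infty}\frac{\dim\cO_{Y,p}/\mathfrak a_x(v)}{x^3/6},\qquad \hvol(p,Y)=\inf_v A_Y(v)^3\vol(v).
\]

\begin{theorem}\label{local}
Let $p\in Y$ be a three-dimensional klt singularity.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.3]{LX19})} If $\hvol(p,Y)>16$, then $Y$ is smooth at $p$.
\item \textup{(\cite[Theorem 1.3]{XZ21})} If $(z\in Z)\to(p\in Y)$ is a finite Galois morphism of klt singularities which has degree $d$ and is \'etale in codimension one, then $\hvol(z,Z)=d\cdot\hvol(p,Y)$.
\end{enumerate}
\end{theorem}

\subsection{K-moduli spaces}

Over a smooth base $T$, a \emph{$\bQ$-Gorenstein family of $\bQ$-Fano varieties} is a flat projective morphism $\sX\to T$ with $\bQ$-Fano fibers such that $K_{\sX/T}$ is $\bQ$-Cartier. The next theorem is the work of many authors; we refer to \cite{Xu25} for the proof and for attributions.

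\begin{theorem}\label{kmoduli}
K-semistability is an open condition in $\bQ$-Gorenstein families of $\bQ$-Fano varieties. Flat proper families of K-semistable $\bQ$-Fano varieties of dimension $n$ and volume $V$ that satisfy Koll\'ar's condition form an Artin stack $\sM^K_{n,V}$ of finite type, with a projective good moduli space. The closed points of this stack are the K-polystable varieties. Among these, the K-stable ones are those with finite automorphism group.
\end{theorem}

Koll\'ar's condition is automatic when the fibers are Gorenstein. By \cite[Proposition 4.33]{ACC23}, the threefold $X_C$ is K-stable for a general smooth $C$.

\begin{defn}
We denote by $\MK$ the irreducible component of $\sM^K_{3,22}$, with its reduced structure, whose general point is such an $X_C$. Its good moduli space is $\MKs$.
\end{defn}

\subsection{GIT of $(2,3)$-complete intersections}\label{sec:vgit}

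Let $\cE$ be the vector bundle on the space $\bP^9$ of quadrics whose fiber at $[q]$ is $P_3/qP_1$, and let $\bP\cE$ be the bundle of lines in $\cE$. We write its points as $[q,g]$, where $q\neq0$ and $q\nmid g$. The complete intersection curves form the open subset $U\subseteq\bP\cE$ where $q$ and $g$ are coprime. Let $\eta$ be the pull-back of $\cO_{\bP^9}(1)$ and let $\xi=\cO_{\bP\cE}(1)$. For rational $t\in(0,\frac12)$ the class $\eta+t\xi$ is ample \cite[Theorem 2.7]{Ben14}, and we set
\[
\sM^{\mathrm{GIT}}(t)=[\PEss(t)/G],\qquad \MG(t)=\PEss(t)\sslash G.
\]
If there is no wall in an interval $(a,b)$, then $\MG(a,b)$ denotes the common quotient.

\begin{theorem}[{\cite[Main Theorem and Theorem 7.1]{CMJL14}}]\label{cmjl}
The walls in $(0,\frac12)$ are $\frac29$ and $\frac25$. The quotient $\MG(0,\frac29)$ and the wall-crossing morphisms $\iota\colon\MG(\frac25,\frac12)\to\MG(\frac25)$, $\psi$ and $\rho$ have the descriptions given in Theorem \ref{main}(3).
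\end{theorem}

We recall the Hilbert--Mumford index on $\bP\cE$, following \cite{Ben14,CMJL14}. Let $\lambda$ be a one-parameter subgroup of $\SL(4)$, and choose coordinates in which $\lambda(s)x_i=s^{a_i}x_i$, with $\sum a_i=0$. For a nonzero form $f$, let $w(f)$ be the least weight of a monomial of $f$, and let $\ini(f)$ be the sum of the terms of that weight. Given $[q,g]\in\bP\cE$, we always choose $g$ so that \emph{$w(g)$ is maximal in $g+qP_1$}. Then $\ini(q)\nmid\ini(g)$, since $\ini(g)=l\cdot\ini(q)$ would give $w(g-lq)>w(g)$. Therefore
\begin{equation}\label{eq:HM}
\lim_{s\to0}\lambda(s)[q,g]=[\ini(q),\ini(g)],\qquad \mu^t([q,g],\lambda)=-w(q)-t\,w(g).
\end{equation}
The second formula holds because $\ini(q)$ and $\ini(g)$ span the fibers of the duals of $\eta$ and $\xi$ at the limit. A point is semistable if and only if $\mu^t\geq0$ for all $\lambda$.

If $[q,g]\notin U$, then $q$ and $g$ have a common linear factor, say $x_0$. The weights $(3,-1,-1,-1)$ give $w(q)\geq2$ and $w(g)\geq1$. So, as noted in \cite{CMJL14},
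\begin{equation}\label{eq:ssU}
\PEss(t)\subseteq U.
\end{equation}

\section{Local volumes of birational models}

In this section, we show that the K-semistability of a Fano threefold bounds the singularities of certain other varieties birational to it. Throughout, $X$ is a $\bQ$-Fano threefold of volume $V$, so that $N_m=\frac{V}{6}m^3+O(m^2)$.

\subsection{Admissible models}

A birational map $X\dashrightarrow Y$ identifies the rational sections of $\omega_X^{\otimes -m}$ with those of $\omega_Y^{\otimes -m}$.

\begin{defn}
An \emph{admissible model} of $X$ is a klt projective variety $Y$ with a birational map $X\dashrightarrow Y$ under which $R_m\subseteq H^0(Y,-mK_Y)$ for all sufficiently divisible $m$. For a divisorial valuation $v$, we define $S_{X,Y}(v)$ by the formula \eqref{eq:S}, with $\dv_Y s_i$ in place of $\dv_X s_i$. The $s_i$ still run over the bases of $R_m$.
\end{defn}

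For example, if $X_C$ is klt, then $\bP^3$ is an admissible model of it by \eqref{eq:ring}.

\begin{lemma}\label{transfer}
Let $Y$ be an admissible model of $X$ and let $v$ be a divisorial valuation. Then the limit $S_{X,Y}(v)$ exists, and
\[
\beta_X(v)=A_Y(v)-S_{X,Y}(v).
\]
Moreover, with $\cF^xR_m=\{s\in R_m: v(\dv_Ys)\geq x\}$, we have
\begin{equation}\label{eq:fatou}
S_{X,Y}(v)\ \geq\ \frac1V\int_0^\infty\liminf_{m\to\infty}\frac{\dim\cF^{mx}R_m}{m^3/6}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\neq s\in R_m$, and let $Z$ be a common resolution of $X$ and $Y$ on which the center of $v$ is a divisor. Then $K_Z+\frac1m\dv_Zs$ is the pull-back of both $K_X+\frac1m\dv_Xs$ and $K_Y+\frac1m\dv_Ys$. Hence
\begin{equation}\label{eq:shift}
A_X(v)-\tfrac1m v(\dv_Xs)=A_Y(v)-\tfrac1m v(\dv_Ys).
\end{equation}
Averaging over bases and passing to the limit proves the first two assertions. The maximum of $\sum_i v(\dv_Ys_i)$ is attained by a basis compatible with the filtration $\cF$, and it equals $m\int_0^\infty\dim\cF^{mx}R_m\,dx$. So \eqref{eq:fatou} follows from Fatou's lemma.
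\end{proof}

For $Y=X$, the next proposition is the theorem of Liu \cite{Liu18}, which builds on \cite{Fuj18}; see also \cite[Theorem D]{BJ20}. By Lemma \ref{transfer}, the same count works on any admissible model.

\begin{prop}\label{volume}
If $X$ is K-semistable and $Y$ is an admissible model of $X$, then $\hvol(p,Y)\geq\frac{27}{64}V$ for every closed point $p\in Y$.
\end{prop}

\begin{proof}
Let $v$ be a divisorial valuation centered at $p$. After trivializing $-mK_Y$ near $p$, the space $\cF^{mx}R_m$ is the kernel of a linear map $R_m\to\cO_{Y,p}/\mathfrak a_{mx}(v)$. Theorem \ref{valuative}(1) and Lemma \ref{transfer} give
\[
A_Y(v)\ \geq\ S_{X,Y}(v)\ \geq\ \frac1V\int_0^\infty\max\{V-\vol(v)x^3,0\}\,dx\ =\ \frac34\Big(\frac{V}{\vol(v)}\Big)^{1/3}.\qedhere
\]
\end{proof}

\subsection{Limits of Cartier divisors}

The covering argument below comes from \cite{SS17,LX19}; compare \cite[Theorem 4.2]{LZ25}. We finish it by looking at fixed points, so that no list of quotient singularities is needed.

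\begin{lemma}\label{cartier}
Let $\sY\to T$ be a flat morphism from a normal fourfold to a smooth pointed curve. Assume that the fiber $Y=\sY_0$ is integral and that $(\sY,Y)$ is plt. Let $\sD$ be a $\bQ$-Cartier Weil divisor on $\sY$ that is Cartier outside $Y$. Then $\sD$ is Cartier at every closed point $p\in Y$ with $\hvol(p,Y)>8$.
\end{lemma}

\begin{proof}
Recall that $Y$ is normal and klt by \cite[Theorem 5.50 and Proposition 5.51]{KM98}. Suppose that $\sD$ has index $d\geq2$ at $p$. Shrink $\sY$ around $p$, and let $\nu\colon\sZ\to\sY$ be the index one cover of $\sD$. It is a $\boldsymbol\mu_d$-cover with a single point $z$ above $p$, and it is a $\boldsymbol\mu_d$-torsor wherever $\sD$ is Cartier. As $Y$ is a Cartier divisor, $\sY$ is smooth at the smooth points of $Y$. So $\nu$ is \'etale outside the singular locus of $Y$.

Put $Z=\nu^*Y$. The pair $(\sZ,Z)$ is plt by \cite[Proposition 5.20]{KM98}, so $Z$ is normal and klt. The morphism $(z\in Z)\to(p\in Y)$ is Galois of degree $d$ and \'etale in codimension one. By Theorem \ref{local}, we have $\hvol(z,Z)>16$, and $Z$ is smooth at $z$.

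Hence $\sZ$ is smooth at $z$, and a local parameter $\varpi$ of $0\in T$ is an invariant function with nonzero differential at $z$. Complete it to local coordinates $\varpi,z_1,z_2,z_3$ consisting of $\boldsymbol\mu_d$-eigenfunctions. The curve germ $\{z_1=z_2=z_3=0\}$ is fixed pointwise and is not contained in $Z$. This is impossible, because $\boldsymbol\mu_d$ acts freely outside $Z$.
\end{proof}

\section{K-semistable limits of blow-ups of $\bP^3$}

In this section, we prove Theorem \ref{P3} and use it to describe the K-semistable limits of the family \textnumero 2.15.

\begin{theorem}\label{limit}
Let $\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano threefolds over a smooth pointed curve. Assume that $\sX^\circ$ is the blow-up of $\bP^3\times T^\circ$ along the family of curves given by a morphism $T^\circ\to U$. If $X=\sX_0$ is K-semistable, then $X\simeq X_C$ for some $C\in U$.
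\end{theorem}

\subsection{The limit of the ambient space}

We shrink $T$ so that it is affine, $K_T\sim0$, and the divisor $0\in T$ is principal. The first step does not involve K-stability.

\begin{prop}\label{model}
Let $\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano threefolds, and let $\sigma^\circ\colon\sX^\circ\to\bP^3\times T^\circ$ be a birational morphism over $T^\circ$. Then $\sigma^\circ$ extends to a birational contraction $f\colon\sX\dashrightarrow\sY$, where $\sY$ is normal and projective over $T$, such that:
\begin{enumerate}
\item the hyperplane class on $\sY^\circ=\bP^3\times T^\circ$ extends to a $\bQ$-Cartier Weil divisor $\sD$ on $\sY$ that is ample over $T$;
\item the fiber $Y=\sY_0$ is integral, and $(\sY,Y)$ is plt;
\item $f$ is an isomorphism at the generic point of $X=\sX_0$, and it makes $Y$ an admissible model of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
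The pair $(\sX,X)$ is plt by inversion of adjunction. Let $r\geq2$ be sufficiently divisible, and let $r\Delta$ be a general member of $|-rK_{\sX}|$. Then $(\sX,X+\Delta)$ is plt and $r(K_{\sX}+X+\Delta)\sim0$.

Let $\cH$ be the closure in $\sX$ of the pull-back of a plane to $\sX^\circ$. Take a small $\bQ$-factorialization $\sX'\to\sX$ \cite[Corollary 1.4.3]{BCHM10}, and denote strict transforms by primes. For rational $0<\epsilon\ll1$, the pair $(\sX',\Delta'+\epsilon\cH')$ is klt, and its log canonical divisor is $\bQ$-linearly equivalent to the big divisor $\epsilon\cH'$. By \cite[Theorem 1.2]{BCHM10} it has a log canonical model over $T$, namely
\[
\sY=\Proj\bigoplus_{k\geq0}H^0(\sX,\cO_{\sX}(k\cH)).
\]
The induced map $f$ is a birational contraction extending $\sigma^\circ$, and $\sD=f_*\cH$ satisfies (1).

Since $f^{-1}$ contracts no divisor, each component of $Y$ is the transform of a component of $X$. So $Y$ is irreducible, and $f$ is an isomorphism at the generic point of $X$. As a generically reduced Cartier divisor on a normal variety, $Y$ is reduced.

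The divisor $K_{\sY}+4\sD$ is linearly trivial outside the principal prime divisor $Y$, so it is linearly trivial. In particular, $K_{\sY}$ is $\bQ$-Cartier. The divisors $r(K_{\sX}+X+\Delta)$ and $r(K_{\sY}+Y+f_*\Delta)$ are the divisors of the same rational function, so the two pairs have the same discrepancies. The only divisor with discrepancy at most $-1$ is $X$, which is not exceptional over $\sY$. Thus $(\sY,Y+f_*\Delta)$ is plt, and (2) follows. In particular, $Y$ is normal and klt.

Finally, let $s\in R_m$. By Serre vanishing, $s$ lifts to a section of $-mK_{\sX/T}$. As $f$ is a birational contraction, the lift is regular in codimension one on $\sY$, so it is a section of $-mK_{\sY/T}$. Its restriction to $Y$ is a section of $-mK_Y$ that agrees with $s$ at the generic point. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{P3}]
Take $\sY$, $Y$ and $\sD$ as in Proposition \ref{model}. By Proposition \ref{volume}, every closed point of $Y$ has local volume greater than $\frac{27}{64}\cdot\frac{512}{27}=8$. So $\sD$ is Cartier by Lemma \ref{cartier}. The ample line bundle $D=\cO_{\sY}(\sD)|_Y$ has $D^3=1$ by flatness and $h^0(Y,D)\geq4$ by semicontinuity.

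By \cite[Theorem 1.1]{KO73}, an $n$-dimensional projective variety with an ample line bundle of degree $1$ and at least $n+1$ independent sections is $\bP^n$. Thus $(Y,D)\simeq(\bP^3,\cO(1))$. By cohomology and base change, $\sY$ is a projective bundle over $T$. After shrinking $T$, we get $\sY\simeq\bP^3\times T$.
\end{proof}

\subsection{The limit of the curve}

We need one dimension count.

\begin{lemma}\label{conic}
Let $J=(l',q')$, where $l'\in P_1$ and $q'\in P_2$ are coprime, and put $\varphi(u)=u^3-6u+6$. For $2m\leq d\leq 3m$ we have $\dim(J^m)_d=\frac{m^3}{6}\varphi(\frac dm)+O(m^2)$.
\end{lemma}

\begin{proof}
The module $J^k/J^{k+1}$ is free over $P/J$ on the products $(l')^a(q')^b$ with $a+b=k$. Also $\dim(P/J)_e=2e+1$ for $e\geq0$. Hence
\[
\dim(P/J^m)_d=\sum_{a+b<m}\big(2(d-a-2b)+1\big)=dm^2-m^3+O(m^2).
\]
Subtract this from $\dim P_d=\frac16d^3+O(m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
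We have $(-K_X)^3=22$. By the proof of Theorem \ref{P3}, after shrinking $T$ and changing coordinates over $T^\circ$, we may assume that the model $\sY$ of Proposition \ref{model} is $\bP^3\times T$. So $\bP^3$ is an admissible model of $X$, and $R_m\subseteq P_{4m}$.

In the new coordinates, the family of curves is again given by a morphism $T^\circ\to U$. It extends to $T\to\bP\cE$ by properness. After shrinking $T$, this extension is given by forms $\tilde q$ and $\tilde g$ with coefficients in $\cO(T)$. Their values $q$ and $g$ at $0$ satisfy $q\neq0$ and $q\nmid g$.

For $0\leq i\leq m$ and $h\in P_{m+i}$, view $\tilde q^i\tilde g^{m-i}h$ as a rational section of $-mK_{\sX/T}$. It is regular on $\sX^\circ$, where it is the section $y_2^iy_3^{m-i}h$ of Section \ref{sec:geom}. It is also regular at the generic point of $X$, where $f$ is an isomorphism. Since $\sX$ is normal, it is regular everywhere. Restricting to $X$, we obtain
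\begin{equation}\label{eq:contain}
\big((q,g)^m\big)_{4m}\ \subseteq\ R_m.
\end{equation}

Suppose that $q$ and $g$ are not coprime. Then $q=ll'$ and $g=lq'$, where $l$ is linear and $l',q'$ are coprime. Put $J=(l',q')$, and let $v$ be the order of vanishing along the plane $\{l=0\}$, so that $A_{\bP^3}(v)=1$. By \eqref{eq:contain},
\[
\cF^jR_m\supseteq l^m(J^m)_{3m}\quad(0\leq j\leq m),\qquad \cF^jR_m\supseteq l^j(J^m)_{4m-j}\quad(m\leq j\leq 2m).
\]
Now \eqref{eq:fatou} and Lemma \ref{conic} give
\[
S_{X,\bP^3}(v)\ \geq\ \frac1{22}\Big(\varphi(3)+\int_2^3\varphi(u)\,du\Big)\ =\ \frac1{22}\Big(15+\frac{29}4\Big)\ =\ \frac{89}{88}.
\]
So $\beta_X(v)<0$ by Lemma \ref{transfer}, which contradicts K-semistability.

Thus $q$ and $g$ define a curve $C\in U$. By flatness, \eqref{eq:ring} and Lemma \ref{basis}, the two sides of \eqref{eq:contain} have the same dimension. Hence $R_m=(I_C^m)_{4m}$ for all sufficiently divisible $m$, and $X\simeq X_C$ by \eqref{eq:ring}.
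\end{proof}

\section{K-moduli and VGIT}

In this section, we compare the two stability conditions and prove the main theorems. Let $U^K\subseteq U$ be the set of curves $C$ for which $X_C$ is a K-semistable $\bQ$-Fano variety.

\subsection{Computation with monomial valuations}

That K-stability implies GIT stability is usually deduced from the CM line bundle, following Paul and Tian \cite{PT09}. This is how the slope $t_0=\frac{22}{51}$ was found in \cite{LZ25}. There one must take care that the limit of $C$ under a one-parameter subgroup stays in $U$. The following inequality holds wherever the limit lies.

\begin{prop}\label{weight}
Let $C=[q,g]\in U$ be such that $X=X_C$ is klt. Let $\lambda$ be a nontrivial one-parameter subgroup of $\SL(4)$ with weights $a_0\leq\dots\leq a_3$, and let $v$ be the monomial valuation with $v(x_i/x_0)=a_i-a_0$. Then
\[
\beta_X(v)\ \leq\ \tfrac{51}{88}\,\mu^{t_0}(C,\lambda).
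\]
\end{prop}

\begin{proof}
The valuation $v$ is divisorial, with $A_{\bP^3}(v)=\sum_i(a_i-a_0)=-4a_0$. For $0\neq s\in P_{4m}$ we have
\begin{equation}\label{eq:vw}
v(\dv_{\bP^3}s)=w(s)-4ma_0=w(s)+mA_{\bP^3}(v).
\end{equation}
By Lemma \ref{transfer}, therefore,
\begin{equation}\label{eq:betaw}
-\beta_X(v)=\lim_{m\to\infty}\frac1{mN_m}\max_{\{s_i\}}\sum_i w(s_i).
\end{equation}

Let $B_k$ be a set of monomials giving a basis of $(P/(\ini q))_k$. It also gives a basis of $(P/(q))_k$, since the initial form of a relation modulo $q$ is a relation modulo $\ini(q)$. The total weight of $\lambda$ on each $P_k$ is zero, so the total weight of $B_k$ is
\[
-w(q)\dim P_{k-2}=-\tbinom{k+1}{3}w(q).
\]
Consider the basis of $R_m$ given by Lemma \ref{basis}. Its $i$-th block uses $B_k$ with $k=m\kappa(i/m)$, where $\kappa(u)=\min\{1+u,4-2u\}$. The sum of $w$ over this block is
\[
(k+1)^2\big(i\,w(q)+\max\{m-i,0\}\,w(g)\big)-\tbinom{k+1}3w(q).
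\]
Summing over $0\leq i\leq2m$, we get $(c_2\,w(q)+c_3\,w(g))m^4+O(m^3)$, where
\[
c_2=\int_0^2\Big(u\kappa^2-\frac{\kappa^3}6\Big)du=\frac{37}{12}-\frac{23}{24}=\frac{51}{24},\qquad
c_3=\int_0^1(1-u)\kappa^2\,du=\frac{22}{24}.
\]
Since $mN_m=\frac{88}{24}m^4+O(m^3)$, formulas \eqref{eq:betaw} and \eqref{eq:HM} give
\[
-\beta_X(v)\ \geq\ \frac{51\,w(q)+22\,w(g)}{88}\ =\ -\frac{51}{88}\,\mu^{t_0}(C,\lambda).\qedhere
\]
\end{proof}

\subsection{Deformations and isomorphisms of $X_C$}

Let $W\subseteq|2H+L|$ be the open set of divisors $\{y_3q=y_2g\}\subseteq\bB$ with $q$ and $g$ coprime. The map $W\to U$ is smooth and surjective. The blow-up of $\bP^3\times U$ along the universal curve pulls back to the universal divisor over $W$. So it is a flat $G$-equivariant family over $U$ with Gorenstein fibers $X_C$.

For Gorenstein varieties, being klt is the same as having rational singularities, which is an open condition \cite{Elk78}. Hence $U^K$ is open by Theorem \ref{kmoduli}, and it is nonempty by \cite[Proposition 4.33]{ACC23}. The family defines a morphism
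\[
\Phi\colon[U^K/G]\longrightarrow\sM^K_{3,22}.
\]

\begin{lemma}\label{smooth}
The morphism $\Phi$ is smooth.
\end{lemma}

\begin{proof}
Let $X=X_C$ with $C\in U^K$. The Euler sequence of the toric variety $\bB$ restricts to
\[
0\longrightarrow\cO_X^{\oplus2}\longrightarrow\cO_X(H)^{\oplus4}\oplus\cO_X(L-H)\oplus\cO_X(L)\longrightarrow T_{\bB}|_X\longrightarrow0.
\]
For each $D\in\{0,H,L-H,L\}$, the divisor $D-K_X=D+H+L$ is nef and big. So Kawamata--Viehweg vanishing gives $H^1(X,T_{\bB}|_X)=0$. This group contains the obstructions to extending the embedding $X\subseteq\bB$ along an infinitesimal deformation of $X$. Hence the forgetful morphism from the Hilbert scheme of $\bB$ to $\sM^K_{3,22}$ is smooth at $[X]$. Near $[X]$ this Hilbert scheme is $W$, because $H^1(\bB,\cO_{\bB})=0$. As $W\to[U/G]$ is smooth and surjective, $\Phi$ is smooth.
\end{proof}

\begin{lemma}\label{isom}
For $C,C'\in U^K$, every isomorphism $\alpha\colon X_C\to X_{C'}$ is induced by a unique $\gamma\in G$ with $\gamma(C)=C'$.
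\end{lemma}

\begin{proof}
Since $X_C$ is a reduced ample divisor in the smooth fourfold $\bB$, the Lefschetz theorem \cite[Example 3.1.25]{Laz04} gives $\Pic(X_C)=\bZ H\oplus\bZ L$. Both $H$ and $L$ are nef. Neither is ample: $H$ is trivial on the fibers over $C$, and $L$ is trivial on the surface $\{y_2=q=0\}$. So they are the primitive generators of the nef cone. The same holds on $X_{C'}$. As $H^3\neq L^3$, we get $\alpha^*H=H$ and $\alpha^*L=L$.

Since $\sigma$ is the morphism defined by $|H|$, the isomorphism $\alpha$ covers a unique $\gamma\in G$. Push forward the sequence $0\to\cO_{\bB}(-2H)\to\cO_{\bB}(L)\to\cO_{X_C}(L)\to0$ to $\bP^3$. The result is the Koszul resolution of the twisted ideal sheaf of $C$, so
\[
\sigma_*\cO_{X_C}(L)\simeq\coker\big(\cO(-2)\xrightarrow{(-g,\,q)}\cO(1)\oplus\cO\big)\simeq\cI_C(3).
\]
Hence $\gamma^*\cI_{C'}\simeq\cI_C$. Away from a subset of codimension two, such an isomorphism is multiplication by a unit, which must be constant. So the two ideal sheaves are equal, and $\gamma(C)=C'$.
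\end{proof}

\begin{prop}\label{component}
The stack $\MK$ is an open and closed substack of $\sM^K_{3,22}$, and $\Phi$ is an isomorphism onto it.
\end{prop}

\begin{proof}
By Lemma \ref{isom}, $\Phi$ is representable and each of its fibers has at most one $\bC$-point. It is smooth by Lemma \ref{smooth}. So it is \'etale and injective, that is, an open immersion.

Let $X$ be a $\bC$-point in the closure of the image. Choosing a curve in a smooth atlas of $\sM^K_{3,22}$, we find a family $\sX\to T$ over a smooth pointed curve such that $\sX_0\simeq X$ and $T^\circ$ maps to $[U^K/G]$. After a finite base change and shrinking, the corresponding $G$-torsor on $T^\circ$ is trivial, so the map lifts to $T^\circ\to U^K$. By Theorem \ref{limit}, $X$ lies in the image of $\Phi$.

The image is thus open and closed. It is also smooth and irreducible, and it contains the general member of the family. So it equals $\MK$.
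\end{proof}

\subsection{Proofs of the main theorems}

The last step is the properness argument of \cite{MM93,OSS16}.

\begin{proof}[Proof of Theorem \ref{main2}]
All GIT notions refer to the slope $t_0$. By Theorem \ref{valuative}(1), Proposition \ref{weight} and the Hilbert--Mumford criterion, $U^K\subseteq\PEss(t_0)$.

We claim that $C$ is GIT-polystable if $X=X_C$ is K-polystable. Otherwise, by \cite[Theorem 1.4]{Kem78}, some one-parameter subgroup $\lambda$ of $\SL(4)$ degenerates $C=[q,g]$ to a GIT-polystable point $C_0=[\ini(q),\ini(g)]$ outside the orbit of $C$. We have $C_0\in U$ by \eqref{eq:ssU}. As $C_0$ is semistable and fixed by $\lambda$, we have $\mu^{t_0}(C,\lambda)=\mu^{t_0}(C_0,\lambda)=0$. So the valuation $v$ of Proposition \ref{weight} has $\beta_X(v)=0$, and Theorem \ref{valuative}(2) gives $\Proj\gr_vR\simeq X$.

By \eqref{eq:shift} and \eqref{eq:vw}, the filtrations of $R_m$ by $v$ and by $w$ differ by a shift that is linear in $m$. Thus $\gr_vR$ is the subalgebra of $P$ spanned by the initial forms of the elements of the spaces $(I_C^m)_{4m}$. Its $m$-th piece contains $(I_{C_0}^m)_{4m}$, and the two have the same dimension by Lemma \ref{basis}. Hence $X_{C_0}\simeq\Proj\gr_vR\simeq X_C$. By Lemma \ref{isom}, $C_0$ lies in the orbit of $C$. This contradiction proves the claim.

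By Proposition \ref{component}, the open inclusion $U^K\subseteq\PEss(t_0)$ induces a dominant morphism $\MKs\to\MG(t_0)$. Its source is proper, so it is surjective. Given $C'\in\PEss(t_0)$, we can therefore find a K-polystable $X_C$ such that $C$ and $C'$ have the same image in $\MG(t_0)$. By the claim, $C$ is GIT-polystable, so it lies in the closure of the orbit of $C'$. Since $U^K$ is open, is $G$-invariant and contains $C$, it contains $C'$.

We conclude that $U^K=\PEss(t_0)$, and so $\sM^{\mathrm{GIT}}(t_0)\simeq\MK$ by Proposition \ref{component}. On both sides, the polystable objects are the closed points, and the stable objects are the closed points with finite stabilizer. This gives the remaining equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) and the first sentence of (2) follow from Proposition \ref{component}, as $U^K$ is smooth and irreducible. Passing to good moduli spaces in Theorem \ref{main2} gives $\MKs\simeq\MG(\frac{22}{51})$. This is a GIT quotient of a smooth projective variety, so it is a normal projective variety. Finally, $\frac25<\frac{22}{51}<\frac12$, and the rest of (3) is Theorem \ref{cmjl}.
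\end{proof}

\end{document}
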